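\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{microtype,amssymb,mathtools}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{situation}[theorem]{Situation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{observation}[theorem]{Observation}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rank}{rank}

\title[Generic triviality via linear algebra]{Generic triviality of automorphisms of complete intersections via linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Lyu and Zhang on the triviality
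of the linear automorphism group of a general complete intersection.
The proof rests on the normal forms of a single matrix and the theorem
on fiber dimensions. It works in all characteristics at once, and it
includes the case of hypersurfaces.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Fix an algebraically closed field \(k\) of characteristic \(p\geq 0\).
For a smooth complete intersection \(X\subset\mathbf{P}^n_k\), write
\(\Aut_L(X)\) for the stabilizer of \(X\) in \(\mathrm{PGL}_{n+1}(k)\).
Its elements are the \emph{linear automorphisms} of \(X\).

Our purpose is to prove by elementary means that this group is trivial
for general \(X\), for most multidegrees. The hypersurface case is due to
Matsumura and Monsky~\cite{MM} when \(n\geq3\); see~\cite{KS,Poonen} for
treatments that include plane curves. In higher codimension,
Benoist~\cite{Benoist} established the finiteness of \(\Aut_L(X)\), and
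Javanpeykar and Loughran~\cite{JL} proved generic triviality for some
multidegrees over \(\mathbf{C}\). Chen, Pan and Zhang~\cite{CPZ} treated
all multidegrees other than \((2)\) and \((2,2)\) in dimension at least
two, up to a possible \(p\)-group when \(p>0\). The main theorem of Lyu
and Zhang~\cite[Thm.~2.1]{LZ} is the following statement, with the extra
assumptions that \(p\neq2\) and \(p\nmid d_1\).

\begin{theorem}[= Theorem~\ref{theorem:ci}]\label{theorem:main}
Let \(1\leq c<n\) and \(2\leq d_1\leq\cdots\leq d_c\). Assume that either
\begin{itemize}
\item \(d_1\geq3\) and \((d_1,\ldots,d_c;n)\neq(3;2)\); or
\item \(c\geq3\) and \(d_1=d_2=d_3=2\).
\end{itemize}
Then \(\Aut_L(X)\) is trivial when \(X\subset\mathbf{P}^n_k\) is cut out
by general forms of degrees \(d_1,\ldots,d_c\).
\end{theorem}

The proof in~\cite{LZ} combines the separatedness of the moduli stack,
Deligne's monodromy theorems, Illusie's generic ordinarity theorem, the
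cohomology of complete intersections of Fermat type, and a dimension
count for involutions. The hypersurface case is quoted there.
Recently Cui~\cite{Cui} extended the dimension count to all
characteristics and all multidegrees other than \((2,2)\) with
\(c\geq2\). Cui reduces to elements of prime order by Benoist's theorem,
and then gives separate estimates for order prime to \(p\), for odd order
\(p\), and for involutions in characteristic two. Thus the statement of
Theorem~\ref{theorem:main} is known, and our contribution is the proof.

As in those papers, it is enough to show that the span of the equations
of lowest degree has only scalars in its stabilizer. Let \(V\) be the
space of linear forms. For \(g\in\GL(V)\), let \(\kappa\) be the dimension
of its conjugacy class, and let \(\nu\) be the codimension of its largest
eigenspace in \(\Sym^dV\). Section~\ref{sec:criterion} establishes the
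following criterion.

\begin{theorem}[= Theorem~\ref{theorem:criterion}]
Put \(e=\dim\Sym^dV-r\). Suppose that every non-scalar \(g\) with
\(g^2=1\) or \(g\in k[g^2]\) satisfies
\begin{itemize}
\item \(r\nu>\kappa\);
\item \(e+(r-2)(\nu-1)>\kappa\), if \(r\geq2\);
\item \(2e>\kappa\).
\end{itemize}
Then only scalars stabilize a general \(r\)-dimensional subspace of
\(\Sym^dV\).
\end{theorem}

Section~\ref{sec:ci} checks these conditions. We divide \(V\) by one
well-chosen eigenvector at a time. The number \(\kappa\) then obeys an
exact recursion and \(\nu\) obeys an inequality of the same shape, so the
two can be compared term by term. Neither this comparison nor the count
of stable subspaces distinguishes semisimple from unipotent elements.
This is the main simplification. We need no cohomology, no moduli
theory, and no finiteness theorem for \(\Aut_L(X)\).

Several ingredients have precedents. Comparing a fixed locus with a
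conjugacy class is a standard method. Besides~\cite{LZ,Cui}, it underlies
the work of Guralnick and Lawther~\cite{GL} on generic stabilizers in
Grassmannians of irreducible modules, which applies to \(\Sym^dV\) when
\(p=0\) or \(p>d\). Stable subspaces were stratified by their cyclic
structure by Shayman~\cite{Shayman}. For semisimple elements of prime
order, the inequalities \(2\nu\geq\kappa\) (for \(d=2\)) and
\(\nu>\kappa\) (for \(d,n\geq3\)) appear in~\cite[\S2]{CPZ}.
Multiplication by an eigenvector is used in~\cite[\S2]{Cui} to show that
\(\nu\) is monotone in \(d\) for semisimple elements.

\section{A criterion for generic triviality of stabilizers}
\label{sec:criterion}

\begin{situation}\label{situation}
Let \(V\) be a \(k\)-vector space of dimension \(N\), and let
\(G=\GL(V)\). Fix \(d\geq1\) and \(1\leq r\leq\dim\Sym^dV\). Let
\(\mathbf{G}\) be the Grassmannian of \(r\)-dimensional subspaces of
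\(\Sym^dV\). Its dimension is \(re\), where
\[
e=\dim\Sym^dV-r.
\]

Given \(g\in G\), we view \(V\), its symmetric powers, and their
\(g\)-stable subquotients as \(k[T]\)-modules on which \(T\) acts by
\(g\). For such a module \(M\), put
\[
\nu(M)=\min_{\lambda\in k}\rank(g-\lambda\mid M),\qquad
\kappa(M)=(\dim M)^2-\dim\End_{k[T]}(M).
\]
Thus \(\nu(M)\) is the codimension of a largest eigenspace, and it
vanishes exactly when \(g\) is scalar on \(M\). The centralizer of \(g\)
in \(G\) is open in \(\End_{k[T]}(V)\), so \(\kappa(V)\) is the dimension
of the conjugacy class of \(g\). Rescaling the operator changes neither
number.

We call \(g\) \emph{admissible} if it is not a scalar and either
\(g^2=1\) or \(g\) lies in the subalgebra \(k[g^2]\) of \(\End(V)\).
\end{situation}

\begin{theorem}\label{theorem:criterion}
In Situation~\textup{\ref{situation}}, assume that for each admissible
\(g\) the numbers \(\nu=\nu(\Sym^dV)\) and \(\kappa=\kappa(V)\) satisfy
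\begin{enumerate}
\item\label{item:one} \(r\nu>\kappa\);
\item\label{item:two} \(e+(r-2)(\nu-1)>\kappa\), if \(r\geq2\);
\item\label{item:three} \(2e>\kappa\).
\end{enumerate}
Then the stabilizer in \(G\) of a general \(W\in\mathbf{G}\) consists of
scalars.
\end{theorem}

The strictness in~\eqref{item:one} matters. A transposition of two
variables has \(r\nu=\kappa\) both for plane cubics and for pencils of
quadrics, and these are the classical exceptions to generic triviality.

\begin{proof}[Proof of Theorem~\ref{theorem:criterion}]
Write \(M=\Sym^dV\), and let \(Z_g\subset\mathbf{G}\) be the closed set of
\(g\)-stable subspaces.

\smallskip
\textbf{Step 1.} \emph{If \(g\) is admissible, then
\(\dim Z_g<re-\kappa\).}

We parameterize submodules by their generators. Let
\(M_1,\ldots,M_f\) be linear subspaces of \(M\). The tuples
\((F_i)\in\prod M_i\) that generate a submodule of dimension \(r\) form a
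locally closed set, defined by a rank condition on the vectors
\(g^jF_i\). Taking the generated submodule is a morphism from this set
to \(\mathbf{G}\), and its fiber over \(W\) is open in
\(\prod(M_i\cap W)\). By the theorem on fiber dimensions, the points
\(W\) of the image with
\[
\sum_{i=1}^f\dim M_i/(M_i\cap W)\leq b
\]
form a constructible set of dimension at most \(b\).

Now write \(W\in Z_g\) as \(\bigoplus_{i=1}^f k[T]/(P_i)\), with
non-constant monic invariant factors \(P_1\mid\cdots\mid P_f\). Their
degrees add up to \(r\). There are finitely many eigenspaces
\(E\subset M\) of \(g\), and each has \(\dim E\leq e+r-\nu\).
\begin{itemize}
\item If \(f=r\), the \(P_i\) are linear and equal, so \(W\) lies in an
eigenspace \(E\). Taking all \(M_i=E\), we see that these \(W\) form a
set of dimension at most \(r(e-\nu)\).

\item If \(f=r-1\), then \(P_1,\ldots,P_{r-2}\) are linear and
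\(P_{r-1}\) is quadratic. Let \(E\) be the eigenspace of a root of
\(P_1\). Then \(\dim(E\cap W)=r-1\), and \(W\) is generated by \(r-2\)
vectors of \(E\) and one vector of \(M\). These \(W\) form a set of
dimension at most \((r-2)(e-\nu+1)+e\).

\item If \(f\leq r-2\), take all \(M_i=M\). These \(W\) form a set of
dimension at most \((r-2)e\).
\end{itemize}
Subtracting the three bounds from \(re\) gives the left-hand sides
of~\eqref{item:one}, \eqref{item:two} and~\eqref{item:three}. This proves
Step~1.

\smallskip
\textbf{Step 2.} \emph{The subspaces stabilized by some non-scalar element
are covered by finitely many sets \(G\cdot Z_g\) with \(g\) admissible.}

A subspace stabilized by a non-scalar element is stabilized by its
semisimple and unipotent parts, and one of them is non-scalar. There are
finitely many unipotent conjugacy classes. For a diagonal matrix \(g\),
the set \(Z_g\) depends only on the partition of the monomials of degree
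\(d\) according to their eigenvalues, so only finitely many such sets
occur. Hence finitely many sets \(G\cdot Z_g\), with \(g\) non-scalar,
cover the subspaces in question.

If \(g^2\) is non-scalar and \(g\notin k[g^2]\), replace \(g\) by \(g^2\).
This can only enlarge \(Z_g\), and it lowers \(\dim k[g]\). After finitely
many replacements, either \(g\in k[g^2]\) or \(g^2\) is a scalar. In the
latter case, rescale \(g\) so that \(g^2=1\). This proves Step~2.

\smallskip
Finally, \(G\cdot Z_g\) is the image of the set of pairs \((h,W)\) with
\(h\) conjugate to \(g\) and \(W\in Z_h\). Each such \(Z_h\) is a translate
of \(Z_g\). For admissible \(g\), Step~1 therefore gives
\(\dim G\cdot Z_g\leq\kappa+\dim Z_g<\dim\mathbf{G}\). So the finite union
in Step~2 lies in a proper closed subset of \(\mathbf{G}\).
\end{proof}

\section{Linear automorphisms of complete intersections}
\label{sec:ci}

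From now on \(V\) is the space of linear forms on \(\mathbf{P}^n_k\), and
\(N=n+1\geq3\). The tuples \((F_1,\ldots,F_c)\) that define a smooth
complete intersection form a dense open subset
\(B\subset\prod_i\Sym^{d_i}V\). A property holds for general forms if it
holds on a dense open subset of \(B\).

\begin{theorem}\label{theorem:ci}
Let \(k\) be algebraically closed, of any characteristic. Let
\(1\leq c<n\) and \(2\leq d_1\leq\cdots\leq d_c\). Assume that either
\begin{itemize}
\item \(d_1\geq3\) and \((d_1,\ldots,d_c;n)\neq(3;2)\); or
\item \(c\geq3\) and \(d_1=d_2=d_3=2\).
\end{itemize}
Then \(\Aut_L(X)\) is trivial when \(X\subset\mathbf{P}^n_k\) is cut out
by general forms of degrees \(d_1,\ldots,d_c\).
\end{theorem}

\begin{observation}[{cf.~\cite[Observation~2.2]{LZ}}]\label{observation}
Put \(d=d_1\), and let \(r\) be the number of \(d_i\) equal to \(d\), so
that \(r\leq N-2\). The homogeneous ideal of \(X\) is
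\((F_1,\ldots,F_c)\), and its part of degree \(d\) is
\(W=\langle F_1,\ldots,F_r\rangle\). Every linear automorphism of \(X\)
is therefore induced by an element of \(G\) that stabilizes \(W\). The
morphism \(B\to\mathbf{G}\) sending \((F_i)\) to \(W\) is dominant. Hence
it suffices to verify the hypotheses of Theorem~\ref{theorem:criterion}
for this pair \((d,r)\).
\end{observation}

\begin{remark}
Multidegrees with exactly one or two quadrics lie outside the theorem of
Lyu and Zhang, and we do not consider them. For these, see~\cite{Cui}.
\end{remark}

\subsection*{Conjugacy classes and eigenspaces in symmetric powers}

Fix a non-scalar \(g\in G\). For a submodule \(M'\subset M\), the block
triangular form of \(g-\lambda\) shows that
\begin{equation}\label{eq:block}
\nu(M')+\nu(M/M')\ \leq\ \nu(M)\ \leq\ \dim M'+\nu(M/M').
\end{equation}

\begin{lemma}\label{lemma:chain}
There is a chain of quotient modules \(V=V_N\to V_{N-1}\to\cdots\to V_1\),
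with \(\dim V_j=j\), such that \(g\) is non-scalar on \(V_j\) for
\(j\geq2\), and
\begin{equation}\label{eq:kappa}
\kappa(V)=2\sum_{j=2}^N\nu(V_j).
\end{equation}
Moreover, for \(j\geq2\) and \(m\geq1\),
\begin{equation}\label{eq:pascal}
\nu(\Sym^mV_j)\geq\nu(\Sym^{m-1}V_j)+\nu(\Sym^mV_{j-1}).
\end{equation}
\end{lemma}

\begin{proof}
Given \(V_j\), choose an eigenvalue \(\lambda\) with the largest number
\(a\) of Jordan blocks, so that \(\nu(V_j)=j-a\). Let \(x\) be an
eigenvector in a \emph{smallest} block with eigenvalue \(\lambda\), and
put \(V_{j-1}=V_j/kx\). This shortens that block by one.

The homomorphisms between Jordan blocks of sizes \(b\) and \(b'\) form a
space of dimension \(\min(b,b')\) if the eigenvalues agree, and zero
otherwise. This gives Frobenius' formula
\[
\dim\End_{k[T]}(V_j)=\sum\min(b,b'),
\]
where the sum runs over ordered pairs of blocks with equal eigenvalues.
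On passing to \(V_{j-1}\), the \(2a-1\) terms that involve the chosen
block each drop by one, and the others do not change. Hence
\[
\kappa(V_j)-\kappa(V_{j-1})=(2j-1)-(2a-1)=2\nu(V_j).
\]
Since \(\kappa(V_1)=0\), this proves~\eqref{eq:kappa}.

Suppose that \(j\geq3\) and that \(g\) acts on \(V_{j-1}\) as a scalar
\(\mu\). Then \(V_j\) has at least \(j-1>j/2\) blocks with eigenvalue
\(\mu\). Thus \(\lambda=\mu\), and the chosen block has size one, so
\(g\) is scalar on \(V_j\) as well. By descending induction, \(g\) is
non-scalar on \(V_N,\ldots,V_2\).

Lastly, the kernel of \(\Sym^mV_j\to\Sym^mV_{j-1}\) is
\(x\cdot\Sym^{m-1}V_j\). This is a copy of \(\Sym^{m-1}V_j\) with the
action of \(g\) multiplied by \(\lambda\neq0\). So~\eqref{eq:pascal}
follows from~\eqref{eq:block}.
\end{proof}

\begin{proposition}\label{proposition:square}
Every non-scalar \(g\in G\) satisfies \(0<\kappa(V)\leq N(N-1)\) and
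\[
\tfrac12\kappa(V)\leq\nu(\Sym^2V)<\nu(\Sym^3V)<\nu(\Sym^4V)<\cdots.
\]
\end{proposition}

\begin{proof}
The first assertion follows from~\eqref{eq:kappa}, because
\(1\leq\nu(V_j)\leq j-1\) for \(j\geq2\). Summing~\eqref{eq:pascal} over
\(j\), with \(m=2\), gives
\[
\nu(\Sym^2V)\geq\sum_{j=2}^N\nu(V_j)=\tfrac12\kappa(V).
\]
Since \(N-1\geq2\), some non-zero \(y\in V_{N-1}\) is not an eigenvector.
By unique factorization, neither is \(y^m\). Hence
\(\nu(\Sym^mV_{N-1})>0\), and the strict inequalities follow
from~\eqref{eq:pascal} with \(j=N\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:ci}]
Take \(d\) and \(r\leq N-2\) as in Observation~\ref{observation}. Let
\(g\) be admissible, and put \(\nu=\nu(\Sym^dV)\) and
\(\kappa=\kappa(V)\). We check
Hypotheses~\eqref{item:one}--\eqref{item:three} of
Theorem~\ref{theorem:criterion} by means of
Proposition~\ref{proposition:square}. Note that \(\nu\geq1\).

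\smallskip
(i) Let \(d=2\), so that \(r\geq3\). Then \(\nu\geq\kappa/2>0\), and
\[
e=\frac{N(N+1)}2-r\geq\frac{N(N-1)}2+2\geq\frac\kappa2+2.
\]
Consequently
\[
r\nu\geq\tfrac32\kappa,\qquad
e+(r-2)(\nu-1)\geq e+\nu-1\geq\kappa+1,\qquad
2e\geq\kappa+4,
\]
and all three hypotheses hold.

\smallskip
(ii) Let \(d\geq3\). The \(N^2\) monomials \(x_i^{d-1}x_j\) in a basis of
\(V\) are distinct, so
\[
e\geq N^2-r>N(N-1)\geq\kappa.
\]
This gives~\eqref{item:two} and~\eqref{item:three}. Since
\(\nu>\kappa/2\), Hypothesis~\eqref{item:one} holds when \(r\geq2\). When
\(r=1\), it is Proposition~\ref{proposition:cube} below, which applies
because the plane cubic case \((d,N)=(3,3)\) is excluded.
\end{proof}

\subsection*{The case of one equation of lowest degree}

For \(r=1\) one could quote~\cite{MM,Poonen}, as is done in~\cite{LZ}.
The chain of Lemma~\ref{lemma:chain} also gives a direct argument.

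\begin{proposition}\label{proposition:cube}
Let \(g\) be admissible. If \(d,N\geq3\) and \((d,N)\neq(3,3)\), then
\(\nu(\Sym^dV)>\kappa(V)\).
\end{proposition}

\begin{proof}
By the strict inequalities in Proposition~\ref{proposition:square}, it is
enough to show that \(\nu(\Sym^3V)\geq\kappa(V)\), with strict inequality
when \(N\geq4\).

\smallskip
\textbf{Case 1.} Suppose that \(g^2=1\). The invariant factors of \(V\)
divide \(T^2-1\), and the linear ones are all equal. After replacing
\(g\) by \(-g\) if necessary, each is \(T-1\) or \(T^2-1\). So \(g\)
permutes a basis \(x_1,\ldots,x_N\), and we may assume that it exchanges
\(x_1\) and \(x_2\).

Now \(\nu(\Sym^3V)\) is the number of two-element orbits of \(g\) on
cubic monomials. A matrix commutes with \(g\) exactly when its entries
are constant on the orbits of pairs \((i,j)\), so \(\kappa(V)\) is the
number of two-element orbits on such pairs. The equivariant injection
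\((i,j)\mapsto x_i^2x_j\) gives \(\nu(\Sym^3V)\geq\kappa(V)\). If
\(N\geq4\), the monomial \(x_1x_3x_4\) supplies one more two-element
orbit.

\smallskip
\textbf{Case 2.} Suppose that \(g\in k[g^2]\). Take the chain of
Lemma~\ref{lemma:chain}, and put \(s_j=\nu(V_j)\) and
\(q_j=\nu(\Sym^2V_j)\). We have \(s_2=1\), and \(s_j\leq s_{j-1}+1\)
by~\eqref{eq:block}.

Since \(g\) is non-scalar on \(V_2\) and is a polynomial in \(g^2\), the
operator \(g^2\) is non-scalar on \(V_2\). We claim that \(q_2=2\). If
\(g\) is diagonalizable on \(V_2\), with eigenvalues \(\alpha,\beta\), then
\(\alpha^2,\alpha\beta,\beta^2\) are distinct and the claim follows.
Otherwise \(p\neq2\), and after rescaling \(g\) there is a basis of
\(V_2\) with \(gx=x\) and \(gy=x+y\). Then \(g\) is unipotent on
\(\Sym^2V_2\), and the image of \(g-1\) is spanned by \(x^2\) and
\(x^2+2xy\). This proves the claim.

By~\eqref{eq:pascal} we have \(q_j\geq q_{j-1}+s_j\). Therefore
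\[
q_2=2s_2,\qquad q_3\geq2+s_3\geq2s_3,\qquad
q_j\geq2+s_{j-1}+s_j>2s_j\quad(j\geq4).
\]
Summing~\eqref{eq:pascal} over \(j\), with \(m=3\), and
using~\eqref{eq:kappa}, we obtain
\[
\nu(\Sym^3V)\geq\sum_{j=2}^Nq_j\geq2\sum_{j=2}^Ns_j=\kappa(V).
\]
The second inequality is strict when \(N\geq4\).
\end{proof}

\end{document}
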